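\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Bes}{B^p_{s,w}}
\allowdisplaybreaks

\title{An elementary approach to L\'evy measures and\\ regularisation in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffiths and Riedle characterised the L\'evy measures on the weighted Besov spaces $\Bes(\R^d)$, $1<p<\infty$, and deduced when a cylindrical L\'evy process in $L^2(\R^d)$ is induced by a L\'evy process in such a space. We give an elementary proof of both results in full generality. It rests on the formulae of Campbell and Mecke, applied to sums of squares over a Poisson process, and requires no tightness, integrability or cotype theorem from probability in Banach spaces.
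\end{abstract}

\noindent
{\bf AMS 2020 Subject Classification:} 60E07, 60G51, 60G20, 60G55, 60B11.\\
{\bf Keywords and Phrases:} L\'evy measures; cylindrical processes; regularisation; Besov spaces; Mecke formula.

\section{Introduction}

A cylindrical L\'evy process in $L^2(\R^d)$ is specified only through its action on test functions, and one may ask how much the space must be enlarged before the process has values in it. Griffiths and Riedle \cite{GR} answer this question on the scale of weighted Besov spaces. Their main result has two parts: a description of the L\'evy measures on these spaces \cite[Th.~3.2]{GR}, and the resulting criterion for regularisation \cite[Th.~4.3, Cor.~4.5]{GR}. The purpose of this note is to prove both by simpler means.

In wavelet coordinates, the first part is a statement about $\ell^p$. It goes back to Yurinskii \cite{Yu}, and the spaces $L^p$ with $p\ge2$ were treated by Gin\'e, Mandrekar and Zinn \cite{GMZ}. The proof in \cite{GR} combines a general criterion of Yurinskii, Dirksen's two-sided moment estimates \cite{Di}, de Acosta's integrability theorem \cite{dA}, the cotype theorem of Araujo and Gin\'e \cite{AG}, and the structure theory of L\'evy measures in \cite{Li}. The passage to processes then uses a domination theorem and the cylindrical stochastic integral from \cite{Ri}. The closest other work is by van Neerven and Riedle \cite{NR}, who cover $L^p$ for $1<p<\infty$, with a condition of a different form when $p<2$. Their proof also rests on \cite{dA,Di,Li}, together with theorems on almost sure and $L^p$-convergence of vector-valued random series.

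We use none of these results. In both \cite{GR} and \cite{NR}, necessity is obtained by first showing that an infinitely divisible vector with bounded jumps has a $p$-th moment, and then estimating this moment from below. We look instead at the jumps $\xi_j$ themselves, and show that
\[
 S=\sum_k\Big(\sum_j\xi_{j,k}^2\Big)^{p/2}
\]
is finite almost surely. Campbell's criterion, which says when a sum over a Poisson process is finite, then gives all but one of the necessary conditions without any estimate on the moments of $S$. The remaining condition arises for $p<2$, where $S$ is concave in the squared jumps. Here Mecke's formula lets us bound $S$ by a constant plus an integrable Poisson sum. For sufficiency we construct the random vector one coordinate at a time. The regularised process needs no construction at all, as it is the sequence of wavelet coefficients of the given process.

Several ingredients are borrowed. Comparing random sums with sums of squares is a classical device, see Gin\'e and Zinn \cite{GZ}, and a random square function also underlies the criterion for UMD spaces in \cite{NR}. Our use of the Paley--Zygmund inequality is the standard one from Kahane \cite{Kah}. Identity \eqref{eq:stein} is an instance of the Stein identity for infinitely divisible laws, see Arras and Houdr\'e \cite{AH}, and the bound \eqref{eq:kunita} which we derive from it is well known, see \cite{MR}. Placing a L\'evy measure on a product space first, and locating its support afterwards, follows Rosi\'nski \cite{Ro}. Our contribution is the way these are combined, in particular Steps 3 and 4 in the proof of Lemma~\ref{lem:nec}.

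Section~\ref{sec:besov} fixes the wavelet coordinates. L\'evy measures are characterised in Section~\ref{sec:levy}, and regularisation is the subject of Section~\ref{sec:reg}.

\subsubsection*{Notation}
Throughout, $p\in(1,\infty)$ is fixed, $p'$ is its conjugate exponent, and
\[
 q:=p\vee2,\qquad r:=p/2 .
\]
For $x\in\R^\N$ we put $\norm x:=(\sum_k\abs{x_k}^p)^{1/p}\in[0,\infty]$ and $D:=\{x:\norm x\le1\}$. The space $\ell^p$ is a Borel subset of $\R^\N$, and its Borel $\sigma$-algebra is generated by the coordinates. The span of the unit vectors $e_k$ is denoted by $c_{00}$; it is dense in $\ell^{p'}=(\ell^p)^*$. We set $\mu^-(A):=\mu(-A)$. The symbol $\lesssim$ stands for an inequality up to a constant depending only on $p$.

\section{Weighted Besov spaces}\label{sec:besov}

Let $s,w\in\R$. Choose an orthonormal basis $(\Psi^{j,G}_m)$ of $L^2(\R^d)$ consisting of compactly supported wavelets with more than $\abs s$ continuous derivatives; such a basis is called \emph{admissible}. The wavelet of scale $j\ge0$, type $G$ and position $m\in\mathbb Z^d$ carries the weight
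\[
 2^{j(s-\frac dp+\frac d2)}\big(1+2^{-2j}\abs m^2\big)^{w/2}.
\]
Enumerate the wavelets in any order as $(\Psi_k)_{k\in\N}$, and let $\omega_k$ be the weight of $\Psi_k$. As in \cite{GR}, the space $\Bes=\Bes(\R^d)$ consists of the tempered distributions $f=\sum_k c_k\Psi_k$ with $(\omega_kc_k)\in\ell^p$. The coefficients are given by the pairing $c_k=[\Psi_k,f]$, and the norm of $f$ is $\norm{(\omega_kc_k)}$; see \cite{Tr} for equivalent definitions. Thus, by definition,
\begin{equation}\label{eq:iso}
 f\longmapsto x=\big(\omega_k[\Psi_k,f]\big)_{k\in\N}
\end{equation}
is an isometric isomorphism of $\Bes$ onto $\ell^p$. We identify the two spaces by this map, and need no other property of $\Bes$.

\section{L\'evy measures on Besov spaces}\label{sec:levy}

\begin{definition}
A $\sigma$-finite Borel measure $\mu$ on $\Bes=\ell^p$ with $\mu(\{0\})=0$ is a \emph{L\'evy measure} if
\[
 \varphi_\mu(u):=\exp\int\big(e^{i\pair xu}-1-i\pair xu\1_D(x)\big)\,\mu(\dd x),\qquad u\in\ell^{p'},
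\]
is well defined and is the characteristic function of an $\ell^p$-valued random variable.
\end{definition}

The following is Theorem 3.2 of \cite{GR}.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and $s,w\in\R$. A $\sigma$-finite Borel measure $\mu$ on $\Bes$ with $\mu(\{0\})=0$ is a L\'evy measure if and only if
\begin{equation}\label{eq:C1}
 \int\big(\norm f^{p\vee2}\wedge1\big)\,\mu(\dd f)<\infty
\end{equation}
and, in addition,
\begin{enumerate}
\item[\rm(1)] for $p\ge2$,
\[
 \sum_k\omega_k^p\Big(\int_{\norm f\le1}[\Psi_k,f]^2\,\mu(\dd f)\Big)^{p/2}<\infty;
\]
\item[\rm(2)] for $p<2$,
\[
 \sum_k\omega_k^p\int_0^\infty\Big(1-\exp\int_{\norm f\le1}\big(\cos(\tau[\Psi_k,f])-1\big)\,\mu(\dd f)\Big)\frac{\dd\tau}{\tau^{1+p}}<\infty.
\]
\end{enumerate}
\end{theorem}

To express these conditions in the coordinates \eqref{eq:iso}, define for a Borel set $A$
\[
 T_k(\mu,A):=
 \begin{cases}
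 \displaystyle\Big(\int_Ax_k^2\,\dd\mu\Big)^{p/2},&p\ge2,\\[3mm]
 \displaystyle\int_0^\infty\Big(1-\exp\int_A(\cos\tau x_k-1)\,\dd\mu\Big)\frac{\dd\tau}{\tau^{1+p}},&p<2,
 \end{cases}
\]
and $T_k(\mu):=T_k(\mu,D)$. After the substitution $\tau\mapsto\omega_k\tau$ in (2), both (1) and (2) read
\begin{equation}\label{eq:C2}
 \sum_kT_k(\mu)<\infty.
\end{equation}
The quantity $T_k(t\mu)$ increases with $t>0$ and is at most $(1\vee t)^{q/2}T_k(\mu)$. Hence \eqref{eq:C1} and \eqref{eq:C2} pass to all positive multiples of $\mu$. For $p<2$, scaling and Tonelli's theorem give, for every real random variable $X$,
\begin{equation}\label{eq:moment}
 \int_0^\infty(1-E\cos\tau X)\frac{\dd\tau}{\tau^{1+p}}=\kappa E\abs X^p,
 \qquad\kappa:=\int_0^\infty\frac{1-\cos\tau}{\tau^{1+p}}\,\dd\tau\in(0,\infty).
\end{equation}

We use three textbook facts on a Poisson process $N=\sum_j\delta_{\xi_j}$ with $\sigma$-finite intensity $\lambda$; see \cite[Ch.~3, 4, 12]{LP} and \cite[Ch.~12]{Kal}. All functions in them are measurable and real-valued.
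\begin{enumerate}
\item[(P1)] \emph{Campbell's theorem.} If $g\ge0$, then $E\sum_jg(\xi_j)=\int g\,\dd\lambda$, and $\sum_jg(\xi_j)<\infty$ a.s.\ if and only if $\int(g\wedge1)\,\dd\lambda<\infty$. If $\abs g\le1$ and $g-1\in L^1(\lambda)$, then $E\prod_jg(\xi_j)=\exp\int(g-1)\,\dd\lambda$.
\item[(P2)] \emph{Compensated sums.} The map $I(g):=\sum_jg(\xi_j)-\int g\,\dd\lambda$ extends from $L^1(\lambda)\cap L^2(\lambda)$ to a linear isometry $L^2(\lambda)\to L^2(P)$, with $EI(g)=0$ and $Ee^{iI(g)}=\exp\int(e^{ig}-1-ig)\,\dd\lambda$.
\item[(P3)] \emph{Mecke's formula.} If $H$ is non-negative or integrable, then
\[
 E\sum_jH(\xi_j,N-\delta_{\xi_j})=E\int H(x,N)\,\lambda(\dd x).
\]
\end{enumerate}

We prove the two directions of Theorem~\ref{thm:main} as separate lemmas, in a form which also serves in Section~\ref{sec:reg}.

\begin{lemma}\label{lem:suff}
Let $\mu$ be a $\sigma$-finite measure on $\ell^p$ satisfying \eqref{eq:C1} and \eqref{eq:C2}. Then, for some $C<\infty$,
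\begin{equation}\label{eq:weak}
 \Big(\int_D\pair xu^2\,\dd\mu\Big)^{1/2}\le C\norm u_{p'}\qquad\text{for all }u\in\ell^{p'}.
\end{equation}
For each $t>0$ there is an $\ell^p$-valued random variable $Z_t$ with characteristic function $\varphi_{t\mu}$, and $Z_t\to0$ in law as $t\downarrow0$.
\end{lemma}

\begin{proof}
For $p<2$, \eqref{eq:weak} is immediate from \eqref{eq:C1}. For $p\ge2$, its left side is at most $\sum_k\abs{u_k}T_k(\mu)^{1/p}$, and H\"older's inequality applies.

Take a Poisson process with intensity $\mu$, and define the random sequence $M$ by $M_k:=I(x_k\1_D)$. We claim that
\begin{equation}\label{eq:upper}
 E\norm M^p=\sum_kE\abs{M_k}^p\lesssim\sum_kT_k(\mu)+\int_D\norm x^q\,\dd\mu.
\end{equation}
For $p<2$, let $M_k'$ be an independent copy of $M_k$. The claim follows from Jensen's inequality and \eqref{eq:moment}, since
\[
 \kappa E\abs{M_k}^p\le\kappa E\abs{M_k-M_k'}^p=T_k(2\mu)\le2T_k(\mu).
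\]
For $p\ge2$, let $g$ be bounded and vanish off a set of finite measure, so that $X:=I(g)$ has all moments. With $J(y):=y\abs y^{p-2}$, Mecke's formula gives
\begin{equation}\label{eq:stein}
 E\abs X^p=E[XJ(X)]=\int g(x)\,E\big[J(X+g(x))-J(X)\big]\,\mu(\dd x).
\end{equation}
Since $\abs{J(y+z)-J(y)}\lesssim\abs z\abs y^{p-2}+\abs z^{p-1}$, we obtain
\[
 E\abs X^p\lesssim(E\abs X^p)^{1-2/p}\int g^2\,\dd\mu+\int\abs g^p\,\dd\mu.
\]
Whichever term on the right is the larger, it follows that
\begin{equation}\label{eq:kunita}
 E\abs X^p\lesssim\Big(\int g^2\,\dd\mu\Big)^{p/2}+\int\abs g^p\,\dd\mu.
\end{equation}
Take $g=x_k\1_{\{1/n<\norm x\le1\}}$, let $n\to\infty$ using Fatou's lemma, and sum over $k$. This proves \eqref{eq:upper}.

Thus $M\in\ell^p$ a.s. The identity $\pair Mu=I(\pair\cdot u\1_D)$ holds for $u\in c_{00}$, and extends to $u\in\ell^{p'}$ by \eqref{eq:weak}. The points outside $D$ are finite in number and independent of $M$. Hence $Z_1:=M+\sum_{\xi_j\notin D}\xi_j$ has characteristic function $\varphi_\mu$.

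The same construction for $t\mu$ gives $Z_t$. As $t\downarrow0$, the right side of \eqref{eq:upper} for $t\mu$ tends to $0$ by dominated convergence, and a point outside $D$ occurs with probability at most $t\mu(D^c)$. Therefore $Z_t\to0$ in law.
\end{proof}

\begin{lemma}\label{lem:nec}
Let $\mu$ be a $\sigma$-finite measure on $\R^\N$ with $\int(x_k^2\wedge1)\,\dd\mu<\infty$ for all $k$. Suppose that some $\ell^p$-valued random variable $W$ satisfies
\begin{equation}\label{eq:sym}
 Ee^{i\pair Wu}=\exp\Big(2\int(\cos\pair xu-1)\,\dd\mu\Big)\qquad\text{for all }u\in c_{00}.
\end{equation}
Then $\mu$ is concentrated on $\ell^p$ and satisfies \eqref{eq:C1} and \eqref{eq:C2}.
\end{lemma}

\begin{proof}
Let $\xi_j=(\xi_{j,k})_{k\in\N}$ be the points of a Poisson process with intensity $2\mu$, and let $\varepsilon_j$ be independent symmetric signs, independent of the points. Put
\[
 V_k:=\sum_j\xi_{j,k}^2,\qquad R_k:=\sum_j\varepsilon_j\xi_{j,k},\qquad S:=\sum_kV_k^r.
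\]
By (P1) each $V_k$ is finite a.s., so the series $R_k$ converges a.s.

\emph{Step 1: $S<\infty$ a.s.} For $u\in c_{00}$ we have $Ee^{i\pair Ru}=E\prod_j\cos\pair{\xi_j}u$, which equals \eqref{eq:sym} by (P1). Hence $R$ and $W$ have the same law on $\R^\N$, and $R\in\ell^p$ a.s.

Condition on the points, and write $P_\varepsilon$ and $E_\varepsilon$ for integration over the signs. For almost every configuration there is $K<\infty$ such that $A:=\{\norm R^p\le K\}$ satisfies $P_\varepsilon(A)\ge23/24$. As $E_\varepsilon R_k^2=V_k$ and $E_\varepsilon R_k^4\le3V_k^2$, the Paley--Zygmund inequality gives $P_\varepsilon(R_k^2\ge V_k/2)\ge1/12$. Consequently,
\[
 K\ge\sum_kE_\varepsilon\big[\1_A\abs{R_k}^p\big]\ge\frac1{24}\sum_k(V_k/2)^r .
\]

\emph{Step 2: Condition \eqref{eq:C1}.} The triangle inequality in $\ell^{q/p}$, followed by $q\ge2$, yields
\[
 \Big(\sum_j\norm{\xi_j}^q\Big)^{p/q}\le\sum_k\Big(\sum_j\abs{\xi_{j,k}}^q\Big)^{p/q}\le S<\infty\quad\text{a.s.}
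\]
In particular, a.s.\ no point lies outside $\ell^p$, so $\mu(\R^\N\setminus\ell^p)=0$. Now (P1) gives \eqref{eq:C1}.

\emph{Step 3: Condition \eqref{eq:C2} for $p\ge2$.} Let $a$ be a non-negative sequence in $(\ell^r)^*$, and put $g(x):=\1_D(x)\sum_ka_kx_k^2$. By H\"older's inequality, $g$ is bounded and
\[
 \sum_jg(\xi_j)\le\sum_ka_kV_k<\infty\quad\text{a.s.}
\]
Hence $\sum_ka_k\int_Dx_k^2\,\dd\mu=\int g\,\dd\mu<\infty$ by (P1). Since $a$ is arbitrary, the uniform boundedness principle shows that $(\int_Dx_k^2\,\dd\mu)_k\in\ell^r$. This is \eqref{eq:C2}.

\emph{Step 4: Condition \eqref{eq:C2} for $p<2$.} Discard the points outside $D$, and redefine $V$, $R$ and $S$ from those which remain. This can only decrease $S$. By (P1), \eqref{eq:moment} and Jensen's inequality for $E_\varepsilon$,
\[
 T_k(\mu)\le T_k(2\mu)=\kappa E\abs{R_k}^p\le\kappa EV_k^r,
\]
so it suffices to prove that $ES<\infty$. For a non-negative sequence $v$ define
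\[
 h_v(x):=\sum_k\frac{x_k^2}{(v_k+x_k^2)^{1-r}},
\]
where $0/0:=0$. Since $r<1$, we have
\[
 V_k^r\le\frac{v_k+\sum_j\xi_{j,k}^2}{(v_k+V_k)^{1-r}}
 \le v_k^r+\sum_j\frac{\xi_{j,k}^2}{(v_k+\xi_{j,k}^2)^{1-r}} .
\]
Summing over $k$ and taking expectations gives, for every deterministic $v$,
\begin{equation}\label{eq:linear}
 ES\le\sum_kv_k^r+2\int_Dh_v\,\dd\mu.
\end{equation}

We find a suitable $v$ among the realisations of $V$. Let $V^{(j)}$ and $S^{(j)}$ be the values of $V$ and $S$ after the point $\xi_j$ is removed. Then
\[
 \sum_jh_{V^{(j)}}(\xi_j)=\sum_k\sum_j\frac{\xi_{j,k}^2}{V_k^{1-r}}=S,
 \qquad S\le S^{(j)}+\norm{\xi_j}^p\le S^{(j)}+1,
\]
the latter by subadditivity of $y\mapsto y^r$. For every constant $K>0$, Mecke's formula therefore gives
\[
 2E\Big[\1_{\{S\le K\}}\int_Dh_V\,\dd\mu\Big]
 =E\sum_j\1_{\{S^{(j)}\le K\}}h_{V^{(j)}}(\xi_j)
 \le E\big[S\1_{\{S\le K+1\}}\big]\le K+1 .
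\]
By Step 1 we can choose $K$ with $P(S\le K)>0$. Then some realisation $v$ of $V$ satisfies both $\sum_kv_k^r\le K$ and $\int_Dh_v\,\dd\mu<\infty$, and \eqref{eq:linear} shows that $ES<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is contained in Lemma~\ref{lem:suff}. Conversely, let $\mu$ be a L\'evy measure. The function
\[
 \tau\longmapsto\int(1-\cos\tau x_k)\,\dd\mu=-\log\abs{\varphi_\mu(\tau e_k)}
\]
is finite and continuous. Integrating it over $[0,1]$ and using $y^2\wedge1\lesssim1-y^{-1}\sin y$, we get $\int(x_k^2\wedge1)\,\dd\mu<\infty$. The difference $W$ of two independent random variables with characteristic function $\varphi_\mu$ satisfies \eqref{eq:sym}, so Lemma~\ref{lem:nec} applies.
\end{proof}

\section{Regularisation in Besov spaces}\label{sec:reg}

A \emph{cylindrical L\'evy process} in a Banach space $U$ is a family of continuous linear maps $L(t)\colon U^*\to L^0(P)$, $t\ge0$, such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is a L\'evy process in $\R^n$ for every finite choice of $u_1,\dots,u_n\in U^*$. It has \emph{no Gaussian component} if none of these processes has one.

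Write $\Pi x:=(\pair x{u_1},\dots,\pair x{u_n})$. The \emph{cylindrical L\'evy measure} $\mu$ of $L$ assigns to $\Pi^{-1}(A)$, for Borel sets $A\subseteq\R^n\setminus\{0\}$, the mass of $A$ under the L\'evy measure of the corresponding process in $\R^n$. A Borel measure \emph{extends} $\mu$ if it agrees with $\mu$ on all such sets. These sets avoid the origin, so we always give the origin mass zero. The difference of two independent copies of $L$ has cylindrical L\'evy measure $\mu+\mu^-$.

From now on, let $p,s,w$ be such that there is a continuous embedding $\iota\colon L^2(\R^d)\to\Bes$. This covers the range $(s,w)\in E_p$ considered in \cite{GR}. A cylindrical L\'evy process $L$ in $L^2(\R^d)$ yields the cylindrical L\'evy process $L(t)\iota^*$ in $\Bes=\ell^p$. We denote the latter again by $L$, and its cylindrical L\'evy measure by $\mu$.

\begin{definition}
A \emph{L\'evy process in $\Bes$} is a $\Bes$-valued process $Y$ with $Y(0)=0$ and stationary independent increments, such that $Y(t)\to0$ in law as $t\downarrow0$. It \emph{induces} $L$ if $L(t)u=\pair{Y(t)}u$ a.s.\ for each $t\ge0$ and $u\in(\Bes)^*$.
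\end{definition}

The next result contains Theorem 4.3 of \cite{GR}.

\begin{theorem}\label{thm:reg}
If $L$ has no Gaussian component, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $L$ is induced by a L\'evy process in $\Bes$;
\item[\rm(b)] $\mu$ extends to a L\'evy measure on $\Bes$;
\item[\rm(c)] $\mu+\mu^-$ extends to a L\'evy measure on $\Bes$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\rho$ is a L\'evy measure, then so is $\rho+\rho^-$, because $\varphi_{\rho+\rho^-}=\abs{\varphi_\rho}^2$. Thus (b) implies (c). We show that each of (a) and (c) implies both (a) and (b).

Choose c\`adl\`ag versions $X_k(t)$ of the real L\'evy processes $L(t)e_k$, put $X:=(X_k)_{k\in\N}$, and define a measure on $\R^\N$ by
\[
 \nu(A):=E\,\#\{t\in(0,1]:\Delta X(t)\in A\setminus\{0\}\}.
\]
The L\'evy measure of a process in $\R^n$ is the intensity of its jumps \cite[Th.~19.2]{Sa}. Hence the image of $\nu$ under the first $n$ coordinates is, off the origin, the L\'evy measure of $(X_1,\dots,X_n)$. In particular $\int(x_k^2\wedge1)\,\dd\nu<\infty$ for all $k$, and $\nu$ is $\sigma$-finite.

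Under (a), the L\'evy--Khintchine formula in $\R^n$ shows that the difference of two independent copies of $Y(1)$ satisfies \eqref{eq:sym} for $\nu$. Under (c), with extension $\rho$, a random variable with characteristic function $\abs{\varphi_\rho}^2$ satisfies \eqref{eq:sym} for $2\nu$. In either case Lemma~\ref{lem:nec} shows that $\nu$ is concentrated on $\ell^p$ and satisfies \eqref{eq:C1} and \eqref{eq:C2}. So $\nu$ is a L\'evy measure, and Lemma~\ref{lem:suff} provides $Z_t$ with characteristic function $\varphi_{t\nu}$.

For any $u_1,\dots,u_n\in\ell^{p'}$, the vector $\Pi Z_t$ is infinitely divisible with no Gaussian part, and its L\'evy measure is $t\nu\circ\Pi^{-1}$ off the origin. Indeed, $\int(\abs{\Pi x}^2\wedge1)\,\dd\nu<\infty$ by \eqref{eq:weak} and $\nu(D^c)<\infty$. Moreover, replacing the cut-off set $D$ by the larger set $\{x:\abs{\Pi x}\le\norm\Pi\}$ changes the exponent only by a finite linear term. Taking $u_k=e_k$ and comparing with $(X_1,\dots,X_n)$, we find $b\in\R^\N$ such that
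\begin{equation}\label{eq:drift}
 Ee^{iL(t)u}=e^{it\pair bu}\varphi_{t\nu}(u)\qquad\text{for all }u\in c_{00},\ t>0.
\end{equation}
If $b\notin\ell^p$, there are $u^{(n)}\in c_{00}$ with $\norm{u^{(n)}}_{p'}\to0$ and $\pair b{u^{(n)}}=\pi$. For $t=1$, the two sides of \eqref{eq:drift} then tend to $1$ and $-1$ respectively. Hence $b\in\ell^p$.

By \eqref{eq:drift}, $X(t)$ has the law of $Z_t+tb$. It therefore lies in $\ell^p$ a.s., and tends to $0$ in law in $\ell^p$ as $t\downarrow0$. Put $Y(t):=X(t)\1_{\{X(t)\in\ell^p\}}$. The increments of $Y$ are stationary and independent, since this holds for every finite set of coordinates. The identity $L(t)u=\pair{Y(t)}u$ extends from $c_{00}$ to $\ell^{p'}$ by continuity in probability, which proves (a). Finally, $(L(1)u_1,\dots,L(1)u_n)=\Pi Y(1)$ has the law of $\Pi Z_1+\Pi b$. By uniqueness of L\'evy measures in $\R^n$, the measure $\nu$ extends $\mu$, which proves (b).
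\end{proof}

It remains to put the criterion into the form of \cite[Cor.~4.5]{GR}. Let
\[
 P_nf:=\sum_{k\le n}[\Psi_k,f]\Psi_k,\qquad D_n:=\{f:\norm{P_nf}\le1\}.
\]
Thus $T_k(\mu,D_n)$ is the $k$-th summand in (1) or (2) of Theorem~\ref{thm:main}, with the domain $\norm f\le1$ replaced by $\norm{P_nf}\le1$.

\begin{corollary}
Suppose that $L$ has no Gaussian component. Then $L$ is induced by a L\'evy process in $\Bes$ if and only if $\mu$ extends to a $\sigma$-finite Borel measure on $\Bes$ and
\[
 \lim_{n\to\infty}\int\big(\norm{P_nf}^{p\vee2}\wedge1\big)\,\mu(\dd f)<\infty,
 \qquad
 \lim_{n\to\infty}\sum_{k\le n}T_k(\mu,D_n)<\infty.
\]
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:reg}, it suffices to show that for a $\sigma$-finite measure these conditions are equivalent to \eqref{eq:C1} and \eqref{eq:C2}. The first is \eqref{eq:C1} by monotone convergence. Assume that it holds. Then $\delta_n:=\mu(D_n\setminus D)\to0$, because $D_n\downarrow D$ and $\mu(D^c)<\infty$. Moreover,
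\[
 \Big(\sum_{k\le n}T_k(\mu)\Big)^{2/q}
 \le\Big(\sum_{k\le n}T_k(\mu,D_n)\Big)^{2/q}
 \le\Big(\sum_{k\le n}T_k(\mu)\Big)^{2/q}+c_p\delta_n .
\]
For $p\ge2$, the upper bound is Minkowski's inequality in $\ell^r$, with error $\int_{D_n\setminus D}\norm{P_nx}^2\,\dd\mu\le\delta_n$. For $p<2$, it follows from $1-e^{-y-z}\le1-e^{-y}+z$ for $y,z\ge0$, with error $\kappa\int_{D_n\setminus D}\norm{P_nx}^p\,\dd\mu\le\kappa\delta_n$. Hence the second limit exists in $[0,\infty]$ and equals $\sum_kT_k(\mu)$.
\end{proof}

\end{document}
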